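# Uniformly accurate response statistics for structural systems under stochastic excitation with rare impulses

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive semi-analytical formulas for the probability density function (pdf) of the response, and of its local extrema, for linear structural systems driven by a Gaussian background and a Poisson train of impulses with Gaussian magnitudes. In contrast to the decomposition-synthesis formulas of Joo, Mohamad and Sapsis [1], they allow extreme events to overlap, and their relative error is controlled on the entire real line. Let $\nu$ be the impulse rate, $x$ the response level and $\ell=\log((e+|x|)/\nu)$. The relative error is $O(\ell^{-2})$ for the response pdf and, when the impulse response has a single nondegenerate highest peak, $O(\ell^{-1/2})$ for the local extrema. A correction with $O(\ell^{3/2})$ evaluations per term reduces the first error to $O(\nu^4/(e+|x|)^4)$. The damping and the number of degrees of freedom are arbitrary. We also prove that the single-impulse formula and the classical saddlepoint approximation are both wrong by a power of $\nu$ at levels of order $\sqrt{\log(1/\nu)}$.

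## 1 Introduction

Many structures operate under a persistent random load that is interrupted by short, violent events. Examples are fast craft slamming in a seaway, vehicles on damaged roads and buildings in gusty wind. Their reliability is decided by response levels that are almost never observed. An approximation of the response pdf is useful at such levels only if its *relative* error is small.

For linear systems under Poisson impulses, the characteristic function of the response has long been known [2, 3]. Its direct numerical inversion controls only the absolute error. Inversion through the saddlepoint [4], density evolution equations [5] and importance sampling [6] improve the computation of tails, but we know of no guarantee for them that is uniform in both the level and the impulse rate.

A second approach is asymptotic. The saddlepoint approximation [7] has been justified in the far tail for compound Poisson sums [8] and, by Knopova and Kulik [9], for densities of Lévy-driven integrals. Torrisi and Leonardi [10] obtain sharp long-time deviations for shot noise. In these results the expected number of impulses does not tend to zero, so they do not address rare forcing. Recent sharp results concern subexponential jumps [11], or first passage for exponential pulses with exponential magnitudes [12]. For level crossings there are exact Rice-type representations [13, 14] and hybrid saddlepoint and Monte-Carlo estimates [15].

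Rare forcing is the subject of the probabilistic decomposition-synthesis method [16], which Joo, Mohamad and Sapsis [1] applied to structural systems. They add the statistics of one isolated impulse to a Gaussian core and report good agreement with simulations. Their formulas assume that events do not overlap, and they carry no error estimate.

Here we treat the model of [1] by decomposing the response according to the number of impulses that act together, and we give each number its own saddlepoint. Conditioning on a Poisson count [17] and exponential tilting [7] are classical ideas. Our contribution is a count for which the resulting series is uniformly accurate, together with the proof. *The main result is a set of formulas for the response pdf and the local extrema whose relative error tends to zero uniformly over all levels as the impulses become rare, and also as the level grows at any fixed rate.* Specifically, we obtain:

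- A formula for the pdf of any displacement, velocity or acceleration, with a computable error bound (Theorem 1), and a correction whose uniform relative error is $O(\nu^4)$ (Theorem 2).
- A formula for the local extrema, including those created at the instants of impact (Theorem 3).
- A proof that neither the formula of [1] nor the classical saddlepoint approximation is uniformly accurate (Proposition 1).

Section 2 formulates the decomposition. Section 3 derives the response pdf and compares it with earlier approximations, and Section 4 gives the correction. Section 5 treats local extrema, and Section 6 concludes. Auxiliary estimates are in the appendices.

## 2 Decomposition by the number of overlapping impulses

### 2.1 Problem formulation

Consider the asymptotically stable system

$$\mathbf M\ddot{\mathbf x}+\mathbf D\dot{\mathbf x}+\mathbf K\mathbf x=\mathbf F_b(t)+\mathbf p\sum_i\alpha_i\,\delta(t-\tau_i).$$

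The background $\mathbf F_b$ is a centered stationary Gaussian process, the $\tau_i$ form a Poisson process of rate $\nu$, and $\alpha_i\sim\mathcal N(\mu,s^2)$ with $s>0$. All of these are independent. In the steady state, any displacement, velocity or acceleration (without its delta functions) has the form

$$z(t)=z_b(t)+\sum_{\tau_i\le t}\alpha_i\,g(t-\tau_i).\tag{1}$$

We assume that the Gaussian part $z_b$ has variance $0<\sigma^2<\infty$ and that $g\not\equiv0$. The impulse response $g$ is real analytic on $[0,\infty)$, and $g,g',g''$ decay exponentially. We write $f$ for the pdf of $z=z(0)$, call $t_i=-\tau_i\ge0$ the *lags*, and set

$$g_*=\max|g|,\qquad a=s^2g_*^2,\qquad \kappa=\frac{\sigma^2}{\sigma^2+a},\qquad \ell=\log\frac{e+|x|}{\nu}.$$

We take $\nu\le1$, which covers any bounded range of rates by a choice of time unit. The positive constants $c,C,\ell_0$ may depend on $g,\mu,s$, the background and the threshold $\gamma$ below. They never depend on $x$, $\nu$ or the count $k$.

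### 2.2 Decomposition and synthesis

Fix $0<\gamma\le\kappa g_*/5$ and let $A=\{t\ge0:|g(t)|\ge\gamma\}$, a finite union of compact intervals. An impulse is *effective* if its lag lies in $A$, and *residual* otherwise. The number $N$ of effective impulses is Poisson with mean $\nu|A|$. Put

$$\psi(u)=\mu u+\tfrac12s^2u^2,\qquad J(\theta)=\int_Ae^{\psi(\theta g)}dt.$$

By Campbell's theorem, the cumulant generating function of $z$ given $N=k$ is

$$\Lambda_k(\theta)=\frac{\sigma^2\theta^2}2+\nu\int_{A^c}\big(e^{\psi(\theta g)}-1\big)dt+k\log\frac{J(\theta)}{|A|}.\tag{2}$$

It satisfies $\Lambda_k''\ge v_k:=\sigma^2+ks^2\gamma^2$. For each level $x$ we can therefore define $\theta_k$, $V_k$ and $w_k$ by

$$\Lambda_k'(\theta_k)=x,\qquad V_k=\Lambda_k''(\theta_k),\qquad w_k=e^{-\nu|A|}\frac{(\nu|A|)^k}{k!}\,e^{\Lambda_k(\theta_k)-\theta_kx}.\tag{3}$$

Let $\mathbb P_k$ be the law given $N=k$, reweighted by $e^{\theta_kz-\Lambda_k(\theta_k)}$. Denote its expectation by $\mathbb E_k$, its $L^2$ norm by $\|\cdot\|$, and the pdf of $z$ under it by $p_k$. Total probability gives the exact synthesis

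$$f(y)=\sum_{k\ge0}w_k\,e^{-\theta_k(y-x)}p_k(y).\tag{4}$$

Under $\mathbb P_k$, with $\theta=\theta_k$, the components remain independent and have the following laws:

- The background value is $\mathcal N(\sigma^2\theta,\sigma^2)$.
- The $k$ effective lags have density $e^{\psi(\theta g)}/J(\theta)$ on $A$.
- The residual lags are Poisson with intensity $\nu e^{\psi(\theta g)}$ on $A^c$.
- An impulse with lag $t$ has magnitude $\mathcal N(\mu+s^2\theta g(t),s^2)$.

Given the lags, $z$ is thus Gaussian with mean and variance

$$m=\sigma^2\theta+\sum_i\big(\mu g(t_i)+s^2\theta g(t_i)^2\big),\qquad v=\sigma^2+s^2\sum_ig(t_i)^2\ge v_k.\tag{5}$$

With $X=m-x$ we have $\mathbb E_kX=0$ and $V_k=\mathbb E_kv+\mathbb E_kX^2$. Also $p_k\le(2\pi v_k)^{-1/2}$.

Two quantities organize the estimates:

$$H_k=\frac{k+1}\nu,\qquad G_k=e^{s^2\gamma^2\theta_k^2}.$$

On $A^c$ we have $\psi(\theta g)\le|\mu\theta|\gamma+s^2\gamma^2\theta^2/2$. Hence, for fixed $j$ and $|\theta-\theta_k|\le1/\sigma$,

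$$(1+|\theta_k|)^j\,\nu\int_{A^c}(|g|+|g'|+|g''|)\,e^{\psi(\theta g)}dt\le C_j\,\nu G_k.\tag{6}$$

By Campbell's theorem, (6) bounds every cumulant of a residual contribution used below. In particular, $x=\mathbb E_km$ gives $e+|x|\le C(k+1)G_k$, that is,

$$e^\ell\le CH_kG_k\quad\text{for all }k.\tag{7}$$

## 3 Semi-analytical pdf of the response

### 3.1 Response during rare events

A large tilt forces the effective lags toward the highest peak of $|g|$. Even a single tilted impulse is then nearly Gaussian, as the next lemma shows. It is proved in Appendix B.

**Lemma 1.** *Let $t$ have density $e^{\psi(\theta g)}/J(\theta)$ on $A$. For all real $\theta$, the fourth central moment of $\mu g(t)+s^2\theta g(t)^2$ and the variance of $g(t)^2$ are at most $C(1+|\theta|)^{-4}$.*

### 3.2 Weights of rare events

We next show that (4) is carried by counts for which the residual impulses are negligible and, if $k\ge1$, the tilt is large. Let $r_k=H_kw_{k+1}/w_k$.

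**Lemma 2.** *We have $J(\theta_{k+1})\le r_k\le J(\theta_k)$, so $r_k$ is nonincreasing. Moreover,*

$$G_k\le Cr_k^{1/10},\qquad r_k\le Ce^{C\theta_{k+1}^2}.$$

*Proof.* Let $B_k=\min_\theta J(\theta)^ke^{\Lambda_0(\theta)-\theta x}$. The minimum is attained at $\theta_k$, and $r_k=B_{k+1}/B_k$. Testing $B_{k+1}$ at $\theta_k$ and $B_k$ at $\theta_{k+1}$ gives the first claim.

The saddlepoint equations give $\Lambda_k'(\theta_k)-\Lambda_k'(\theta_{k+1})=(\log J)'(\theta_{k+1})$. Since $\Lambda_k''\ge\sigma^2$ and $|(\log J)'(\theta)|\le|\mu|g_*+a|\theta|$, we obtain

$$|\theta_{k+1}|\ge\kappa|\theta_k|-C.$$

Together with $J(\theta)\le Ce^{a\theta^2}$, this gives the last claim. Restricting the integral to $g^2\ge0.95g_*^2$ gives $J(\theta)\ge ce^{0.45a\theta^2}$. Therefore $r_k\ge ce^{0.4a\kappa^2\theta_k^2}\ge cG_k^{10}$, by the choice of $\gamma$. ∎

Define

$$k_-=\min\{k:r_k\le H_k^2\},\qquad k_+=\min\{k:r_k<H_k^{1/4}\}.$$

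Both are finite and $k_-\le k_+$. We call $k$ *dominant* if $k_-\le k\le k_+$.

**Lemma 3.** *Let $\ell\ge\ell_0$.*

*(a) If $k=0$ is dominant, then $\nu G_0\le Ce^{-\ell/4}$.*

*(b) If $k\ge1$ is dominant, then $\theta_k^2\ge c\ell$ and $\nu G_k\le C\sqrt k\,\theta_k^{-4}$.*

*(c) For $q\in\{0,\frac12\}$,*

$$\sum_{k\text{ not dominant}}(k+1)^{1/2-q}G_kw_k\le Ce^{-\ell/6}\sum_{k\text{ dominant}}(k+1)^{-q}w_k.$$

*Proof.* For $k\ge k_-$, monotonicity gives $r_k\le H_k^2$, so $G_k\le CH_k^{1/5}$. By (7) and $\nu\le1$,

$$H_k\ge ce^{5\ell/6},\qquad \nu G_k\le C(k+1)^{1/2}H_k^{-3/10}.\tag{8}$$

This proves (a). It also proves the second part of (b), since $\theta_k^4\le CG_k\le CH_k^{1/5}$. If $k\ge1$ is dominant, then $r_{k-1}\ge H_{k-1}^{1/4}\ge(H_k/2)^{1/4}$, and Lemma 2 gives $\theta_k^2\ge c\ell$.

For $k<k_-$ we have $w_k=H_kw_{k+1}/r_k$ with $r_k>H_k^2$. Thus

$$(k+1)^{1/2}G_kw_k\le CH_k^{3/2}r_k^{-9/10}w_{k+1}\le CH_k^{-3/10}w_{k+1}.$$

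Also $w_j\le w_{j+1}/2$ for $1\le j<k_-$, and $(k_-+1)/(k+1)\le1+k_--k$. These indices therefore contribute at most $CH_{k_-}^{-3/10}(k_-+1)^{-q}w_{k_-}$.

For $k>k_+$ we have $r_k\le r_{k-1}<H_{k-1}^{1/4}$. Hence $w_k\le H_{k-1}^{-3/4}w_{k-1}\le w_{k-1}/2$ and

$$(k+1)^{1/2}G_kw_k\le CH_{k-1}^{1/2+1/40-3/4}w_{k-1}.$$

These indices contribute at most $CH_{k_+}^{-9/40}(k_++1)^{-q}w_{k_+}$. Now (8) gives (c). ∎

### 3.3 Conditional pdf for a given count

**Lemma 4.** *For all $k$, $x$ and $\nu$,*

$$\Big|p_k(x)-\frac1{\sqrt{2\pi V_k}}\Big|\le\frac{\varepsilon_k}{\sqrt{2\pi v_k}},\qquad \varepsilon_k=\min\Big\{1,\frac{\mathbb E_kX^4+\operatorname{Var}_kv}{v_k^2}\Big\}.$$

*Proof.* Both quantities on the left lie in $[0,(2\pi v_k)^{-1/2}]$, which gives the first entry of the minimum.

By (5), $\sqrt{2\pi}\,p_k(x)=\mathbb E_k\Phi(X^2,v)$, where $\Phi(u,v)=v^{-1/2}e^{-u/(2v)}$. With $y=u/(2v)$,

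$$(\Phi_{uu},\Phi_{uv},\Phi_{vv})=v^{-5/2}e^{-y}\big(\tfrac14,\ \tfrac34-\tfrac y2,\ y^2-3y+\tfrac34\big).$$

For $u\ge0$ and $v\ge v_k$, these are bounded in modulus by $v_k^{-5/2}(\frac14,\frac34,\frac34)$. Taylor's theorem at $(0,\bar v)$, with $\bar v=\mathbb E_kv$, gives

$$\big|\mathbb E_k\Phi-\bar v^{-1/2}+\tfrac12\bar v^{-3/2}\mathbb E_kX^2\big|\le v_k^{-5/2}\big(\tfrac12\mathbb E_kX^4+\tfrac34\operatorname{Var}_kv\big).$$

The quantity $V_k^{-1/2}=(\bar v+\mathbb E_kX^2)^{-1/2}$ has the same first-order expansion, with remainder at most $\frac38v_k^{-5/2}\mathbb E_kX^4$. Adding the remainders proves the lemma. ∎

### 3.4 Summary of results for the response pdf

**Theorem 1.** *With the quantities in (3), define*

$$\boxed{\ \tilde f(x)=\sum_{k\ge0}\frac{w_k}{\sqrt{2\pi V_k}}\ },\qquad \mathcal E(x)=\sum_{k\ge0}\frac{w_k\,\varepsilon_k}{\sqrt{2\pi v_k}}.\tag{9}$$

*Then $|f-\tilde f|\le\mathcal E$ for all $x$ and $\nu$, and $\mathcal E\le C\ell^{-2}\tilde f$ whenever $\ell\ge\ell_0$. In particular, for all sufficiently small $\nu$,*

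$$\sup_{x\in\mathbb R}\Big|\frac{\tilde f(x)}{f(x)}-1\Big|\le\frac{C}{\log^2(1/\nu)}.$$

*Proof.* The first claim follows from (4) at $y=x$ and Lemma 4.

For dominant $k\ge1$, independence, Lemma 1, (6) and Lemma 3(b) give

$$\mathbb E_kX^4\le Ck^2\theta_k^{-4},\qquad \operatorname{Var}_kv\le Ck\theta_k^{-4},\qquad V_k\le Ck.\tag{10}$$

Hence $\varepsilon_k\le C\ell^{-2}$. If $k=0$ is dominant, (6) and Lemma 3(a) give $\varepsilon_0\le Ce^{-\ell/4}$ and $V_0\le C$. So each dominant term of $\tilde f$ is comparable to $(k+1)^{-1/2}w_k$. By Lemma 3(c) with $q=\frac12$, the other terms of $\mathcal E$ total at most $Ce^{-\ell/6}\tilde f$. ∎

The proof also shows that

$$\sum_kw_kv_k^{-1/2}\le Cf(x)\qquad(\ell\ge\ell_0).\tag{11}$$

Each term of $\tilde f$ and $\mathcal E$ requires one monotone scalar equation and a few one-dimensional integrals of $g$, because $m$ and $v$ in (5) are sums of independent contributions. The size of the system enters only through $g$ and $\sigma$. Since $w_{k+1}/w_k$ decreases to zero, the remainder of a truncated series is bounded by a geometric series.

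### 3.5 Comparison with earlier approximations

The semi-analytical pdf of [1], denoted here by $f_{\rm SI}$, mixes a Gaussian core with the pdf of $\eta g(t)$. Here $\eta$ is Gaussian and $t$ is uniform on a fixed interval. Since $g$ is bounded,

$$f_{\rm SI}(x)\le Ce^{-cx^2}\qquad(|x|\ge1).\tag{12}$$

The classical saddlepoint approximation is $f_{\rm SP}=e^{\Lambda(\theta)-\theta x}/\sqrt{2\pi\Lambda''(\theta)}$, where $\Lambda$ is the unconditional cumulant generating function and $\Lambda'(\theta)=x$. Define

$$I(y)=\min_{k=0,1,2,\dots}\Big\{k+\frac{y^2}{2(\sigma^2+ka)}\Big\},$$

and let $\bar I(y)$ be the same minimum over real $k\ge0$.

**Proposition 1.** *Let $L=\log(1/\nu)$ and $x=y\sqrt L$ with $y$ fixed. As $\nu\to0$,*

$$f(x)=\nu^{I(y)+o(1)},\qquad f_{\rm SP}(x)=\nu^{\bar I(y)+o(1)}.$$

*Thus $f_{\rm SP}/f$ diverges like a power of $1/\nu$ whenever $(|y|\sqrt{a/2}-\sigma^2)/a$ is positive and not an integer. For large $|y|$, the ratio $f_{\rm SI}/f$ vanishes at least like a power of $\nu$. For each fixed $\nu$, it also vanishes as $|x|\to\infty$.*

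*Proof.* Fix $k$ and $0<\epsilon<1$. With probability at least $c\nu^k$, exactly $k$ lags satisfy $g^2\ge(1-\epsilon)g_*^2$ and the others satisfy $\sum|g(t_i)|\le C$. Conditioning on the lags gives, for all $x$,

$$f(x)\ge c\nu^k\exp\Big(-\frac{(|x|+C)^2}{2(\sigma^2+k(1-\epsilon)a)}\Big),\tag{13}$$

where the constants now depend on $k$ and $\epsilon$.

For the upper bound, note that (4) holds for every small threshold. Choose $\gamma$ with $s^2\gamma^2y^2<\sigma^4$. The residual term of (2) is then bounded for $|\theta|\le|x|/\sigma^2$. Replacing $\theta_k$ by $x/(\sigma^2+ka)$ can only increase $w_k$, so

$$f(x)\le C\sum_k\frac{(C\nu e^{C\sqrt L})^k}{k!}\exp\Big(-\frac{x^2}{2(\sigma^2+ka)}\Big)\le\nu^{I(y)+o(1)}.$$

Next, $\Lambda(u\sqrt L)/L$ tends to $\sigma^2u^2/2$ if $au^2<2$, and to $\infty$ if $au^2>2$. By convexity and the bound $\Lambda(\theta)\ge\sigma^2\theta^2/2-C|\theta|$,

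$$\frac1L\max_\theta\big(\theta x-\Lambda(\theta)\big)\to\max_{au^2\le2}\Big(uy-\frac{\sigma^2u^2}2\Big)=\bar I(y).$$

At the saddlepoint, $|\theta|\le C\sqrt L$ and $\Lambda(\theta)\le\theta x$. Hence $\nu\int g^2e^{\psi(\theta g)}dt\le CL$ and $\sigma^2\le\Lambda''(\theta)\le CL^2$, so the prefactor is $\nu^{o(1)}$.

The number in the statement is the unique real minimizer defining $\bar I(y)$, so $\bar I(y)<I(y)$ when it is not an integer. The claims on $f_{\rm SI}$ follow from (12), from $I(y)\le C(1+|y|)$, and from (13) with $k$ large. ∎

The two approximations fail for different reasons. The first allows only one impulse, while the second effectively allows a fractional number of them.

## 4 Semi-analytical pdf with algebraic accuracy

The logarithmic error in Theorem 1 comes from replacing $p_k(x)$ by a Gaussian value. We can instead apply the trapezoidal inversion rule [18] to each tilted law. Tilting before inversion is the idea of [4], used here separately for each count. Let

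$$\chi_k(u)=e^{\Lambda_k(\theta_k+iu)-\Lambda_k(\theta_k)-iux},\qquad P_k=n^{2/3}\sqrt{v_k},$$

$$\tilde f_n(x)=\sum_{k\ge0}\frac{w_k}{P_k}\sum_{|j|\le n}\chi_k\Big(\frac{2\pi j}{P_k}\Big).\tag{14}$$

**Theorem 2.** *For $\ell\ge\ell_0$ and all $n\ge1$, with $C$ independent of $n$,*

$$\Big|\frac{\tilde f_n(x)}{f(x)}-1\Big|\le C\Big[e^{-n^{2/3}}+\Big(\frac{\nu}{e+|x|}\Big)^4\Big].$$

*In particular, $n=\lceil(4\ell)^{3/2}\rceil$ gives relative error $O(\nu^4/(e+|x|)^4)$.*

*Proof.* By (5), $|\chi_k(u)|\le e^{-v_ku^2/2}$. The coefficient of $w_k$ in (14) is therefore at most $Cv_k^{-1/2}$ in modulus. Extending its sum to all $j\in\mathbb Z$ changes it by at most $Cv_k^{-1/2}e^{-2\pi^2n^{2/3}}$. By Poisson summation, the extended sum equals $\sum_{j\in\mathbb Z}p_k(x+jP_k)$.

Let $k'=\min\{k:r_k\le H_k^{10}\}$. For $k\ge k'$, Lemma 2 gives $G_k\le CH_k$. Lemma 1 and (6) then give $\Lambda_k''\le Cv_k$ within distance $1/\sigma$ of $\theta_k$. Tilting by a further $\lambda=\operatorname{sgn}(y)v_k^{-1/2}$, we find

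$$p_k(x+y)\le\frac{e^{\Lambda_k(\theta_k+\lambda)-\Lambda_k(\theta_k)-\lambda(x+y)}}{\sqrt{2\pi v_k}}\le Cv_k^{-1/2}e^{-|y|/\sqrt{v_k}}.$$

So the error in the $k$th term is at most $Cw_kv_k^{-1/2}e^{-n^{2/3}}$.

For $k<k'$ we have $w_k<H_k^{-9}w_{k+1}$. Summing as in Lemma 3(c), these terms of $f$ and of $\tilde f_n$ total at most $CH_{k'}^{-9}w_{k'}v_{k'}^{-1/2}$. By (7), $e^\ell\le CH_{k'}^2$, so $H_{k'}^{-9}\le Ce^{-4\ell}$. Inequality (11) completes the proof. ∎

## 5 Semi-analytical pdf of local extrema

We now assume that $z_b$ has a spectral density with a finite moment of some order above four, as any band-limited spectrum does. Write $\sigma_1^2=\operatorname{Var}\dot z_b$ and $\sigma_2^2=\operatorname{Var}\ddot z_b$. We also exclude tied and flat peaks of the impulse response:

**(P)** $|g|$ attains its maximum at a single point $t_*$. Either $t_*>0$ and $g''(t_*)\ne0$, or $t_*=0$ and $g'(0)\ne0$.

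For a single-degree-of-freedom (SDOF) system, (P) holds for the displacement, velocity and acceleration at every damping ratio $\zeta>0$, except for the acceleration at $\zeta=\frac12$ (Appendix A).

Local extrema are the turning points of the graph of $z$, with its jumps filled in by vertical segments. Let $\rho(x)\,dx$ be their mean number per unit time with height in $dx$, so that their pdf is $\rho/\int\rho$. Replacing $z$ by $-z$ if necessary, we take $x\ge0$. Then $\Lambda_k'(0)\le Cv_k$ and $\Lambda_k''\ge v_k$ imply

$$\theta_k\ge-C\quad\text{for all }k.\tag{15}$$

We write $y^\pm=\max(\pm y,0)$. The notation $\mathbb E[Y\delta(z-x)]$ means the pdf of $z$ at $x$ times $\mathbb E[Y\mid z=x]$.

### 5.1 A balance relation for local extrema

Apply Rice's formula [2, 19] between impacts, conditionally on the impulses. It gives the intensities of smooth maxima and minima,

$$\rho_{\max}=\mathbb E[\ddot z^-\delta(z-x)\delta(\dot z)],\qquad \rho_{\min}=\mathbb E[\ddot z^+\delta(z-x)\delta(\dot z)].$$

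Let $\rho_{\rm imp}$ be the intensity of extrema at impacts, and let $Q(x)=\mathbb E[\dot z^-\delta(z-x)]$. Let $j_-(x)$ and $j_+(x)$ be the intensities of impacts with $z=x$ and $\dot z<0$ just before and just after the impact, respectively.

For a test function $\phi$, the bounded stationary process $\phi(z)\mathbf 1\{\dot z<0\}$ has zero mean increment. Adding its continuous change and its jumps gives

$$Q'+\rho_{\max}-\rho_{\min}+j_+-j_-=0.$$

Consequently $\rho=-Q'+2\rho_{\min}+(\rho_{\rm imp}-j_++j_-)$.

Since arrivals are Poisson, the state just before an impact has the stationary law and is independent of $\alpha$. So $j_-$ and the intensity of extrema at pre-impact values are each at most $\nu f(x)$. If $g(0)=0$, the same bound holds for $j_+$. If $g(0)\ne0$, the value after an upward jump is an extremum exactly when it is counted by $j_+$, so only downward jumps remain. In both cases,

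$$|\rho_{\rm imp}-j_++j_-|\le2\nu f(x)+\nu\,\mathbb Ef\big(x+|\alpha g(0)|\big).$$

We bound the right side by (4) and (15), and decompose $Q$ and $\rho_{\min}$ as in (4). With $q_k(y)=\mathbb E_k[\dot z^-\delta(z-y)]$, the result is

$$\rho(x)=\sum_kw_k\big[T_k+O(\nu v_k^{-1/2})\big],\qquad T_k=\theta_kq_k(x)-q_k'(x)+2\mathbb E_k[\ddot z^+\delta(z-x)\delta(\dot z)].\tag{16}$$

Given the lags, $(z,\dot z,\ddot z)$ is Gaussian, with $\operatorname{Var}z\ge v_k$ and $\operatorname{Var}(\dot z\mid z)\ge\sigma_1^2$. In Gaussian regression the conditional mean grows linearly in the standardized conditioning value, and the density absorbs this growth. Hence, for every $k$ and every constant $b$,

$$q_k\le\frac{C\|\dot z\|}{\sqrt{v_k}},\qquad |q_k'|\le\frac{C\|\dot z\|}{v_k},\qquad \mathbb E_k\big[|\ddot z-b|\,\delta(z-x)\delta(\dot z)\big]\le\frac{C\|\ddot z-b\|}{\sqrt{v_k}}.\tag{17}$$

### 5.2 Local extrema in the background regime

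Define

$$R_0=\frac{\mathbb E|Z_0|}{\sigma_1\sqrt{2\pi}},\qquad Z_0\sim\mathcal N\big(-\sigma_1^2\theta_0,\ \sigma_2^2-\sigma_1^4/\sigma^2\big).\tag{18}$$

This quantity is comparable to $1+|\theta_0|$.

Suppose that $k=0$ is dominant. Let $Y$ be the residual contribution to $(z,\dot z,\ddot z)$, so that $\mathbb E_0|Y|\le C\nu G_0$ by (6). Let $\varphi(\cdot\,;v)$ denote the $\mathcal N(0,v)$ density. Conditioning on $Y$ gives $T_0=\mathbb E_0\Gamma(Y)$, where, with $u=x-\sigma^2\theta_0-y_0$,

$$\Gamma(y)=\varphi(u;\sigma^2)\Big[\Big(\theta_0+\frac u{\sigma^2}\Big)\mathbb E(\dot z_b+y_1)^-+2\varphi(y_1;\sigma_1^2)\,\mathbb E\Big(Z_0-\frac{\sigma_1^2u}{\sigma^2}+y_2\Big)^+\Big].$$

Setting $y_2$, then $y_1$, then $u$ to zero changes $\Gamma$ by at most $C(1+|\theta_0|)(|u|+|y_1|+|y_2|)$. The value reached is $R_0/\sqrt{2\pi\sigma^2}$, because $|Z_0|=2Z_0^+-Z_0$. Both $x-\sigma^2\theta_0$ and $V_0-\sigma^2$ are $O(\nu G_0)$. Lemma 3(a) therefore gives

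$$T_0+O(\nu)=\frac{R_0}{\sqrt{2\pi V_0}}\big(1+O(e^{-\ell/4})\big).\tag{19}$$

### 5.3 Local extrema during rare events

For $k\ge1$, let $Z_k$ be Gaussian with the mean and variance of $\dot z$ under $\mathbb P_k$, and define

$$R_k=\mathbb E\big[(\theta_kZ_k)^-\big].\tag{20}$$

To compute this mean and variance, replace $\theta g$ by $\theta g+\lambda g'$ throughout (2), add $\sigma_1^2\lambda^2/2$, and take the first two $\lambda$-derivatives at $(\theta_k,0)$. Only one-dimensional integrals are needed.

Let $c_1=s^2\sum_ig(t_i)g'(t_i)$ be the covariance of $z$ and $\dot z$ given the lags. The next lemma is proved in Appendix C.

**Lemma 5.** *Assume (P), $x\ge0$ and $\ell\ge\ell_0$. For dominant $k\ge1$, write $\theta=\theta_k$ and $S=\|\dot z\|$. Then*

$$S\ge c\sqrt k,\qquad \mathbb EZ_k^-\ge cS,\qquad |\mathbb E_k\dot z^--\mathbb EZ_k^-|\le\frac{CS}\theta,\qquad \|c_1\|\le\frac{C\sqrt k\,S}\theta,$$

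*and $\|\ddot z-b\|\le CS$ for some constant $b\le0$.*

For such $k$, (15) and Lemma 3(b) give $\theta\ge c\sqrt\ell$. Let $h(y)=\mathbb E_k[\dot z^-\mid z=y,\text{lags}]$ and $\bar h=\mathbb E_k[\dot z^-\mid\text{lags}]$, so that $q_k(x)=\mathbb E_k[\varphi(X;v)h(x)]$.

The function $h$ has Lipschitz constant $|c_1|/v$, so $|h(x)-\bar h|\le|c_1|(|X|+\sqrt v)/v$. Replacing $h(x)$ by $\bar h$ thus changes $q_k(x)$ by at most $C\|c_1\|/v_k$. Furthermore, by (10),

$$\big\|\varphi(X;v)-(2\pi V_k)^{-1/2}\big\|\le\frac{C\|X\|}{v_k}+\frac{C\|v-V_k\|}{v_k^{3/2}}\le\frac C{\theta\sqrt k}.$$

Since $\|\bar h\|\le S$, the Cauchy–Schwarz inequality and Lemma 5 yield

$$q_k(x)=\frac{\mathbb EZ_k^-}{\sqrt{2\pi V_k}}+O\Big(\frac S{\theta\sqrt k}\Big).$$

The other two terms of $T_k$ are $O(S/\sqrt k)$, by (17) and $\ddot z^+\le|\ddot z-b|$. The leading term of $T_k$ is at least $c\theta S/\sqrt k$. We conclude that

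$$T_k+O(\nu v_k^{-1/2})=\frac{R_k}{\sqrt{2\pi V_k}}\big(1+O(\ell^{-1/2})\big).\tag{21}$$

### 5.4 Summary of results for local extrema

**Theorem 3.** *Under the assumptions of this section, define, with $R_k$ from (18) and (20),*

$$\boxed{\ \tilde\rho(x)=\sum_{k\ge0}\frac{w_kR_k}{\sqrt{2\pi V_k}}\ }.$$

*Then $|\tilde\rho(x)/\rho(x)-1|\le C\ell^{-1/2}$ for all real $x$ with $\ell\ge\ell_0$. As $\nu\to0$, the function $\tilde\rho/\int\tilde\rho$ approximates the pdf of the local extrema with relative error $O(\log^{-1/2}(1/\nu))$, uniformly in $x$.*

*Proof.* The formula is invariant under $z\mapsto-z$, so let $x\ge0$. Equations (19) and (21) handle the dominant terms of (16). They also show, with Lemma 5, that each dominant term of $\tilde\rho$ is at least $cw_k$.

For every $k$, the description of $\mathbb P_k$ and (6) give $(1+|\theta_k|)\|\dot z\|+\|\ddot z\|\le C(k+1)G_k$. By (17), the $k$th terms of (16) and of $\tilde\rho$ are then $O((k+1)^{1/2}G_kw_k)$. By Lemma 3(c) with $q=0$, the nondominant terms total $O(e^{-\ell/6}\tilde\rho)$. The last claim follows by integration, since $\ell\ge\log(1/\nu)$. ∎

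In [1] only zeros of the derivative are counted as extrema. For a continuous response, such as a displacement, Theorem 3 also holds with that convention. Indeed, $\rho_{\rm imp}\le\nu f$ is then covered by the remainder in (16).

## 6 Summary and conclusions

Decomposing the response by the number of effective impulses, with one saddlepoint for each number, gives approximations whose relative error is controlled from the Gaussian core to arbitrarily high levels. The formulas need only the impulse response and a few background moments, and they do not require extreme events to be separated in time. Proposition 1 shows that overlaps determine the high-level statistics however rare the impulses are.

The proofs use the linearity of the system and the Gaussian law of the magnitudes. The constants in the rates depend on the system and may be large, for instance under very light damping. For given parameters, the bound $\mathcal E$ in (9) contains no unknown constant, although it may be conservative. We have not carried out numerical tests. Nonlinear systems, other magnitude laws and local extrema without (P) are not covered.

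## Appendix A. Condition (P) for SDOF systems

Let $u''+\lambda u'+\omega^2u=0$, with $u(0)=0$, $u'(0)=1$ and $\lambda=2\zeta\omega$. Each $g\in\{u,u',u''\}$ solves the same equation, so $g'^2+\omega^2g^2$ is strictly decreasing. Hence $|g|$ strictly decreases along successive critical points, and $g''=-\omega^2g\ne0$ at each of them. This proves (P) for the displacement.

For the velocity, $|u'(t)|<1$ for $t>0$ and $u''(0)=-\lambda\ne0$.

For the acceleration, $g(0)=-\lambda$ and $g'(0)=\lambda^2-\omega^2$. If $\zeta<\frac12$, then $|g|$ initially increases, and its maximum is at the first critical point. If $\zeta>\frac12$, every critical point has $|g|=\omega^2|u'|/\lambda<\lambda$, so $t_*=0$ and $g'(0)\ne0$.

## Appendix B. Distribution of a tilted lag

We prove Lemma 1. It is immediate for bounded $\theta$, and by the symmetry $g\mapsto-g$ we may take $\theta$ large and positive. Among the values of $g$ with modulus $g_*$, choose $g_\circ$ with $\mu g_\circ$ largest. The lag has density proportional to $e^{-\Delta}$ on $A$, where

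$$\Delta=\theta\mu(g_\circ-g)+\tfrac12s^2\theta^2(g_*^2-g^2).$$

We claim that, for large $\theta$,

$$\theta|\mu(g_\circ-g)|+\theta^2(g_*^2-g^2)\le C\Delta.\tag{22}$$

Where $g$ has the sign of $g_\circ$, this follows from $|g_\circ-g|\le(g_*^2-g^2)/g_*$. Where it has the opposite sign and $\mu g_\circ\ge0$, both terms of $\Delta$ are nonnegative. If $\mu g_\circ<0$, the value $-g_\circ$ is not attained, so $g_*^2-g^2\ge c$ on the opposite-sign set. This proves (22).

By analyticity, $\Delta$ has finitely many zeros $t^{(i)}$, which do not depend on $\theta$. Near each, it is comparable to $\theta^2|t-t^{(i)}|^{n_i}$ for an integer $n_i\ge1$. Elsewhere $\Delta\ge c\theta$. With $n_*=\max n_i$,

$$\int_Ae^{-\Delta}dt\ge c\,\theta^{-2/n_*},\qquad \int_A\Delta^je^{-\Delta}dt\le C_j\,\theta^{-2/n_*}.$$

Thus every moment of $\Delta$ is bounded uniformly in $\theta$. By (22), $\mu g+s^2\theta g^2$ is within $C\Delta/\theta$ of a constant, and $g^2$ is within $C\Delta/\theta^2$ of a constant. ∎

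## Appendix C. Derivatives of the tilted response

We prove Lemma 5. An effective impulse contributes $Y_1=\alpha g'(t)$ to $\dot z$ and $Y_2=\alpha g''(t)$ to $\ddot z$. Here $\alpha=\mu+s^2\theta g(t)+s\xi$, with $\xi$ standard normal and independent of $t$. The background contributes $\mathcal N(0,\sigma_1^2)$ and $\mathcal N(-\sigma_1^2\theta,\sigma_2^2)$, respectively. By (6) and Lemma 3(b), the residual contributions to $\dot z$, $\ddot z$ and $c_1$ have mean and variance $O(\sqrt k\,\theta^{-4})$.

**Peak at the impact, $t_*=0$.** Here $g(0)g'(0)<0$, and (22) gives $t\le C\Delta/\theta^2$ on $A$. Therefore

$$Y_1=s^2\theta g(0)g'(0)+O(1+|\xi|+\Delta).$$

It follows that $-\mathbb E_k\dot z$ and $S$ are comparable to $k\theta$, while $\operatorname{Var}_k\dot z\le Ck$. Both $\mathbb E_k\dot z^-$ and $\mathbb EZ_k^-$ then equal $-\mathbb E_k\dot z+O(\sqrt k)$. Finally, $\|c_1\|\le Ck$ and $\|\ddot z\|\le Ck\theta$. All claims follow with $b=0$.

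**Peak after the impact, $t_*>0$.** We have

$$\mathbb EY_1=\frac1{\theta J(\theta)}\int_A\frac d{dt}e^{\psi(\theta g)}dt.$$

On each component of $A$, the function $g$ takes equal values at the two ends, unless the component starts at $0$ with $|g(0)|>\gamma$. Such a component contributes negatively for large $\theta$. Hence $\mathbb E_k\dot z\le C\sqrt k\,\theta^{-4}$.

Let $\beta^2=-s^2g(t_*)g''(t_*)>0$ and $U=\beta\theta(t-t_*)$. By (P) and (22), $U^2\le C\Delta$ on $A$. Taylor's theorem gives

$$\Delta=\frac{U^2}2+O\Big(\frac{1+|U|^3}\theta\Big),\qquad gg'=O\Big(\frac{|U|}\theta\Big),$$

$$Y_1=-\beta U+O\Big(\frac{(1+U^2)(1+|\xi|)}\theta\Big),\qquad Y_2=-\beta^2\theta+O(1+|U|+|\xi|).$$

Thus $\|c_1\|\le Ck/\theta$. Also $b=\mathbb E_k\ddot z$ is negative, and $\|\ddot z-b\|\le C\sqrt k$.

Let $p_U$ be the pdf of $U$ and $\varphi$ the standard normal pdf. The support of $p_U$ contains $|u|\le c\theta$. On the support, the estimates for $\Delta$ give $p_U\le Ce^{-cu^2}$ and $|\log(p_U/\varphi)|\le C(1+|u|^3)/\theta$. Using $ye^y-e^y+1\le\frac12y^2\max(1,e^y)$, we bound the relative entropy:

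$$\mathrm{KL}(p_U\|\varphi)=\int\Big(p_U\log\frac{p_U}\varphi-p_U+\varphi\Big)du\le\frac C{\theta^2}.$$

Talagrand's inequality [20] states that $W_2^2(p,\varphi)\le2\,\mathrm{KL}(p\|\varphi)$ for every pdf $p$, where $W_2$ is the least $L^2$ distance over all couplings. Hence $Y_1-\mathbb EY_1$ is within $C/\theta$ of $\mathcal N(0,\beta^2)$ in $W_2$.

Coupling the $k$ centered summands independently puts $\dot z-\mathbb E_k\dot z$ within $C\sqrt k/\theta$ of $\mathcal N(0,\sigma_1^2+k\beta^2)$. The two standard deviations differ by at most the same amount. Consequently $\operatorname{Var}_k\dot z\ge ck$ and $W_2(\dot z,Z_k)\le C\sqrt k/\theta$. This gives $S\ge c\sqrt k$ and, since $y\mapsto y^-$ is 1-Lipschitz, $|\mathbb E_k\dot z^--\mathbb EZ_k^-|\le CS/\theta$. Finally, the mean of $Z_k$ is at most one standard deviation above zero, so $\mathbb EZ_k^-\ge cS$. ∎
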